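\documentclass[reqno]{amsart}
\usepackage{amssymb,latexsym,amsfonts}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\title[Exterior powers and the Hermitian-Yang-Mills flow]{Exterior powers and the limit of the Hermitian-Yang-Mills flow on reflexive sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Li, Zhang and Zhang which identifies the limit of the Hermitian-Yang-Mills flow on a reflexive sheaf with the double dual of its Harder-Narasimhan-Seshadri graded sheaf. We apply Donaldson's contraction inequality and the Bochner formula to exterior powers. No approximate critical metric, resolution of the filtration or induction on its length is needed.
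\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a connected compact K\"ahler manifold of dimension $n$. A torsion-free coherent sheaf $\cF$ on $M$ has degree and slope
\[
\deg_\omega(\cF)=\int_M c_1(\cF)\wedge\frac{\omega^{n-1}}{(n-1)!},\qquad
\mu_\omega(\cF)=\frac{\deg_\omega(\cF)}{\rank\cF}.
\]
It is \emph{stable} if all its nonzero subsheaves of smaller rank have smaller slope. We write $\Sigma_\cF$ for the set where $\cF$ is not locally free. A Hermitian metric $H$ on $\cF|_{M\setminus\Sigma_\cF}$ has a Chern connection $D_H$, a curvature $F_H$ and a mean curvature $K_H=\sqrt{-1}\Lambda_\omega F_H$. The metric is \emph{admissible} if $F_H\in L^2$ and $K_H\in L^\infty$. It is \emph{Hermitian-Einstein} if $K_H$ is a constant multiple of the identity.

Stable bundles carry Hermitian-Einstein metrics, by the Donaldson-Uhlenbeck-Yau theorem (\cite{D1,D2,UY}). Bando and Siu (\cite{BS}) extended this to a reflexive sheaf $\cE$ by solving the Hermitian-Yang-Mills flow
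\begin{equation}\label{flow0}
H^{-1}\frac{\partial H}{\partial t}=-2(K_H-\lambda\,\Id),\qquad H(0)=\hat H,\qquad
\lambda=\frac{2\pi\mu_\omega(\cE)}{\Vol(M,\omega)},
\end{equation}
on $(M\setminus\Sigma_\cE)\times[0,\infty)$. The initial metrics $\hat H$ are specified in Theorem \ref{BS}.

Whether or not it is stable, $\cE$ has a Harder-Narasimhan-Seshadri filtration (HNS-filtration, see \cite[Chapter V]{Ko})
\begin{equation}\label{HNS}
0=\cE_0\subset\cE_1\subset\cdots\subset\cE_l=\cE .
\end{equation}
Its quotients $\cQ_i=\cE_i/\cE_{i-1}$ are torsion-free and stable, and their slopes do not increase with $i$. Put $Gr^{HNS}(\cE)=\bigoplus_i\cQ_i$. Following the work of Atiyah and Bott (\cite{AB}) on Riemann surfaces, Bando and Siu asked whether the limit of the flow is $Gr^{HNS}(\cE)^{**}$. For vector bundles, positive answers are due to Daskalopoulos (\cite{Da}) when $n=1$, to Daskalopoulos and Wentworth (\cite{DW}) when $n=2$, and to Jacob (\cite{Ja}) and Sibley (\cite{Sib}) for all $n$. Li, Zhang and Zhang (\cite{LZZ}) settled the case of reflexive sheaves. We give a new proof of their theorem.

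\begin{theorem}\label{main}
Let $\cE$ be a reflexive sheaf on $(M,\omega)$ and let $H(t)$ be the Bando-Siu solution of \eqref{flow0}. Let $\hat A$ be the Chern connection of $\hat H$, and put $A(t)=g(t)(\hat A)$, where the complex gauge transformations $g(t)$ satisfy $g(t)^{*\hat H}g(t)=\hat H^{-1}H(t)$.

(1) Every sequence $t_j\to\infty$ has a subsequence along which $A(t_j)$ converges in $C^\infty_{loc}$, modulo unitary gauge transformations, to a Yang-Mills connection $A_\infty$ on a Hermitian bundle $(E_\infty,H_\infty)$ over $M\setminus\Sigma$. Here $\Sigma$ is closed and has finite $(2n-4)$-dimensional Hausdorff measure. The bundle $(E_\infty,\db_{A_\infty})$ extends to a reflexive sheaf $\cE_\infty$ on $M$, with a holomorphic orthogonal splitting
\[
(\cE_\infty,H_\infty)=\bigoplus_{i=1}^l(\cE^i_\infty,H^i_\infty)
\]
in which each $H^i_\infty$ is an admissible Hermitian-Einstein metric.

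(2) The splitting can be chosen with $\cE^i_\infty\cong\cQ_i^{**}$ for every $i$. In particular,
\[
\cE_\infty\cong Gr^{HNS}(\cE)^{**}.
\]
\end{theorem}

The proof in \cite{LZZ} develops the method of \cite{DW,Sib}. To find the Harder-Narasimhan type (HN type) of the limit, it constructs $L^p$-approximate critical metrics from a resolution of \eqref{HNS} and the Donaldson-Uhlenbeck-Yau theorem. It then proves continuous dependence on the initial metric and applies a connectedness argument. The factors $\cQ_i$ are split off by induction, with auxiliary flows on the resolution at each step.

Recent work has changed parts of this scheme. For bundles over Gauduchon manifolds, Chen, Li, Zhang and Zhang (\cite{CLZZ}) replace the connectedness argument by a comparison of two flows, while still using approximate critical metrics. Jinnouchi (\cite{Ji}) treats bundles and nef and big classes, deducing the type from the K\"ahler case. Jiang and Zhang (\cite{JZ}) treat reflexive Higgs sheaves; they resolve the filtration and split off its factors in turn.

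Our proof runs as follows. Let $\nu_1\ge\cdots\ge\nu_R$ be the eigenvalues of the limiting mean curvature, and rescale $H(t)$ to remove $\lambda$ from \eqref{flow0}. The flow is a contraction, so the metric moves at least as far between times $1$ and $1+s$ as between times $t$ and $t+s$. Letting $t\to\infty$, we find that the identity map
\[
(\ext k\cE,H(1+s))\longrightarrow(\ext k\cE,H(1))
\]
has $L^2$-norm at least $e^{(\nu_1+\cdots+\nu_k)s}$. When $\nu_k>\nu_{k+1}$, a normalized limit of these maps gives a subsheaf of $\cE$ of rank $k$ and normalized degree at least $\nu_1+\cdots+\nu_k$. This is the difficult inequality between $\nu$ and the HN type.

Given this inequality, the Bochner formula shows that the Pl\"ucker maps $\det\cE_i\to\ext{\rank\cE_i}\cE$ have parallel limits. Finally, $\det\cE_{i-1}\otimes\cQ_i$ also maps into an exterior power of $\cE$, and the limit of that map identifies $\cQ_i$ with a summand of $E_\infty$. Thus we never estimate the curvature of an induced metric on a subsheaf or a quotient.

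Several ingredients are classical. The contraction inequality and the use of normalized limits of holomorphic maps are Donaldson's (\cite{D1}). The Bochner formula on exterior powers is the tool of Kobayashi and L\"ubke (\cite{Ko,Lu}). Destabilizing subsheaves were obtained from rescaled metrics by Uhlenbeck and Yau and by Simpson (\cite{UY,Si}). Our growth estimate is an analogue of the relation between limiting speed and rate of escape for gradient flows of convex functions (see \cite{CL,Xia,HS}). The gauge theory that we quote is collected in Theorems \ref{BS} and \ref{Uh}, and was available when Bando and Siu asked their question. We use no result of \cite{LZZ}, nor the existence of Hermitian-Einstein metrics on stable sheaves.

Section 2 contains the quoted results and the basic estimates. Section 3 constructs smooth limits of the flow. In Section 4 we determine their HN type, and in Section 5 we finish the proof of Theorem \ref{main}.

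\section{Preliminaries and basic estimates}

From now on, functions are integrated against the probability measure $\omega^n/(n!\Vol(M,\omega))$, and $\Delta=2\sqrt{-1}\Lambda_\omega\partial\db$. For a torsion-free sheaf $\cF$ put
\[
d(\cF)=\frac{2\pi\deg_\omega(\cF)}{\Vol(M,\omega)}.
\]
The line bundle $\det\cF$ is always given a smooth metric on $M$ with constant mean curvature $d(\cF)$. Such a metric is found by solving a scalar Laplace equation.

Call a closed subset of $M$ \emph{small} if its $(2n-4)$-dimensional Hausdorff measure is finite; for $n=1$ this means that it is empty. Each $\Sigma_\cF$ is small, and the complement of a small set is connected. Holomorphic functions extend across small sets (\cite{Sh}). A reflexive sheaf is locally the kernel of a map of free sheaves, so its sections extend as well. Hence \emph{a homomorphism into a reflexive sheaf, defined off a small set, extends uniquely to $M$}. In particular, an isomorphism between reflexive sheaves off a small set extends to an isomorphism on $M$.

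An \emph{admissible bundle} is a Hermitian holomorphic bundle on the complement of a small set, with curvature in $L^2$ and bounded mean curvature. Duals, tensor products, exterior powers and parallel subbundles of admissible bundles are admissible.

\begin{theorem}[Bando-Siu \cite{BS}]\label{BS}
(a) An admissible bundle extends to a reflexive sheaf on $M$, whose local sections have locally bounded norm. If the metric is Hermitian-Einstein, it is smooth wherever this sheaf is locally free.

(b) Let $H$ be a smooth positive definite Hermitian matrix function on a coordinate ball, and let $0<\alpha<1$. Bounds for $H$, $H^{-1}$ and $K_H$ give a $C^{1,\alpha}$ bound for $H$ on any smaller ball.

(c) For a reflexive sheaf $\cE$ there is a composition of blow-ups $\pi:\tilde M\to M$, biholomorphic over $M\setminus\Sigma_\cE$, such that $\pi^*\cE/\mathrm{torsion}$ is locally free. For any smooth metric $\hat H$ on this bundle, \eqref{flow0} has a smooth solution on $(M\setminus\Sigma_\cE)\times[0,\infty)$ with
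\begin{equation}\label{bounds}
\sup_{t\ge1}\Big(\sup|K_{H(t)}|+\int|F_{H(t)}|^2\Big)<\infty .
\end{equation}
In particular, every reflexive sheaf has an admissible metric.
\end{theorem}

Parts (a) and (b) are Theorem 2 and Proposition 1 of \cite{BS}; for (b) see also \cite[Appendix C]{JW}. The solution in (c) is a limit of flows on $\tilde M$ for K\"ahler metrics tending to $\pi^*\omega$. The bound on $K$ comes from Bando and Siu's uniform heat kernel estimate for these metrics. The bound on $F$ then follows from the Chern-Weil identity and Fatou's lemma. Of this construction we use only \eqref{bounds}.

\begin{theorem}[Uhlenbeck]\label{Uh}
Let $H_j$ be metrics on a holomorphic bundle over an open set $U\subset M$, with $\sup|K_{H_j}|+\int_U|F_{H_j}|^2$ bounded, and let $p>2n$. After passing to a subsequence, there is a relatively closed set $Z\subset U$ of finite $(2n-4)$-dimensional Hausdorff measure with the following property. Each point of $U\setminus Z$ has a neighborhood on which the connection matrices of $D_{H_j}$, in suitable $H_j$-unitary frames, are bounded in $L^p_1$.
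\end{theorem}

See \cite{U} and \cite[Theorem 5.2]{UY}, and also \cite[\S2.2]{Sib} and \cite[\S2.4]{SW}. The result is local, and is applied in \cite{BS} to $U=M\setminus\Sigma_\cE$. The set $Z$ consists of the points at which $\liminf_j r^{4-2n}\int_{B_r}|F_{H_j}|^2\ge\varepsilon_0$ for all small $r$. The constant $\varepsilon_0>0$ is independent of the point, so Vitali's covering lemma bounds the measure of $Z$ in terms of the total energy. By approximation, the frames may be taken smooth.

All our integrations by parts are justified by the next lemma, a standard removable singularity statement (compare \cite{HP}).

\begin{lemma}\label{remove}
Let $Z$ be small, and let $u$ be a bounded smooth function on $M\setminus Z$ with $\Delta u$ bounded below. Then $\Delta u$ is integrable, and it is the Laplacian of $u$ on $M$ in the sense of distributions. In particular, $\int\Delta u=0$.
\end{lemma}

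\begin{proof}
Cover $Z$ by finitely many balls centered on $Z$, with radii $r_a<\varepsilon$ and $\sum r_a^{2n-2}<\varepsilon$. Let $\rho$ be the sum of standard bump functions which equal $1$ on these balls and are supported in the doubled balls. Then $\int(|\nabla\rho|+|\Delta\rho|)\le C\varepsilon$.

Fix a smooth convex function $\psi:[0,\infty)\to[0,1]$ with $\psi(0)=1$ and $\psi=0$ on $[1,\infty)$, and put $\chi=\psi(\rho)$. This function has compact support in $M\setminus Z$, and tends to $1$ pointwise there as $\varepsilon\to0$. Since $\Delta\chi\ge-C|\Delta\rho|$ and $\int\Delta\chi=0$, we have $\int(|\nabla\chi|+|\Delta\chi|)\to0$. Hence, for $\varphi\in C^\infty(M)$,
\[
\int\chi\varphi\,\Delta u=\int u\,\Delta(\chi\varphi)\longrightarrow\int u\,\Delta\varphi .
\]
Taking $\varphi=1$, Fatou's lemma shows that $\Delta u$ is integrable. Dominated convergence then applies for every $\varphi$.
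\end{proof}

\begin{lemma}\label{bochner}
Let $f$ be a holomorphic section of an admissible bundle with mean curvature $K$.

(a) We have $\sup|f|^2\le C\int|f|^2<\infty$, where $C$ depends only on $(M,\omega)$ and a bound for $|K|$.

(b) If $f\not\equiv0$ and $K\le c\,\Id$ for a constant $c$, then $c\ge0$. If $c=0$, then $f$ is parallel, and so vanishes nowhere.
\end{lemma}

\begin{proof}
The section $f$ extends to the reflexive sheaf of Theorem \ref{BS}(a), so $u=|f|^2$ is bounded. By Lemma \ref{remove}, the Bochner formula
\begin{equation}\label{B}
\Delta|f|^2=2|Df|^2-2\langle Kf,f\rangle
\end{equation}
holds on $M$ in the sense of distributions. Integrating it gives $\int|Df|^2\le c\int|f|^2$, which proves (b). It also gives $\Delta u\ge-C_1u$ with $C_1=2\sup|K|$. Thus $e^{C_1\tau}e^{\tau\Delta}u$ is nondecreasing in $\tau$, and $u\le e^{C_1}e^{\Delta}u\le C\int u$, because the heat kernel of $M$ at time $1$ is bounded.
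\end{proof}

Let $E=\cE|_{M\setminus\Sigma_\cE}$ and $R=\rank E$. \emph{We replace $H(t)$ by $e^{-2\lambda t}H(t)$.} The Chern connections are unchanged, and the flow becomes
\begin{equation}\label{flow}
H^{-1}\frac{\partial H}{\partial t}=-2K_H .
\end{equation}
This equation passes to the induced metrics on duals, tensor products and exterior powers. By \eqref{bounds},
\begin{equation}\label{compare}
e^{-C|s|}H(t)\le H(t+s)\le e^{C|s|}H(t)\qquad(t\ge1,\ t+s\ge1).
\end{equation}
Write $H_k(t)$ for the induced metric on $\ext kE$ and $K_k(t)$ for its mean curvature. For $a,b\ge1$ define
\[
N_k(a,b)=\int\tr\big(H_k(b)^{-1}H_k(a)\big).
\]
This is the squared $L^2$-norm of $\Id:(\ext kE,H_k(b))\to(\ext kE,H_k(a))$.

\begin{lemma}\label{mono}
(a) $\int_1^\infty\!\int|D_{H(t)}K_{H(t)}|^2\,dt<\infty$.

(b) The function $\tau\mapsto N_k(a+\tau,b+\tau)$ is nonincreasing on $[0,\infty)$.
\end{lemma}

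\begin{proof}
For (a), let $w(\tau)=|K_{H(1+\tau)}|^2$ and $q(\tau)=|DK_{H(1+\tau)}|^2$. For (b), give $\Hom(\ext kE,\ext kE)$ the metric induced by $H_k(b+\tau)$ on the source and $H_k(a+\tau)$ on the target. This metric solves \eqref{flow}; let $w=|\Id|^2$ and $q=|D\,\Id|^2$. In both cases
\[
\Big(\Delta-\frac{\partial}{\partial\tau}\Big)w=2q .
\]
In the first case this is the usual consequence of the evolution equation
\begin{equation}\label{evolK}
\frac{\partial K_H}{\partial t}=-2\sqrt{-1}\Lambda_\omega\db\partial_HK_H .
\end{equation}
In the second it follows from \eqref{B} and \eqref{flow}.

By \eqref{bounds} and \eqref{compare}, $w$ is bounded. So Lemma \ref{remove} applies to $u=\int_{\tau_1}^{\tau_2}w\,d\tau$, whose Laplacian is $w(\tau_2)-w(\tau_1)+2\int_{\tau_1}^{\tau_2}q\,d\tau$. We obtain
\[
\int w(\tau_2)+2\int_{\tau_1}^{\tau_2}\!\!\int q\,d\tau=\int w(\tau_1),
\]
which proves both assertions.
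\end{proof}

\section{Smooth limits of the flow}

In this section, we pass from Uhlenbeck's weak bounds to smooth convergence. Hong and Tian (\cite{HT}) obtained smooth convergence for bundles from a parabolic $\varepsilon$-regularity theorem, and \cite{LZZ} adapts their argument. We work instead in holomorphic frames, where \eqref{compare} and Theorem \ref{BS}(b) suffice. The frames come from the following well-known quantitative form of the Koszul-Malgrange theorem.

\begin{lemma}\label{frames}
Let $a$ be a smooth $(0,1)$-form on the closed unit ball of $\mathbb C^n$, with values in $R\times R$ matrices, such that $\db a+a\wedge a=0$. If $\sup|a|\le\varepsilon(n,R)$, there is a smooth matrix function $\gamma$ on the open ball with $\db\gamma+a\gamma=0$ and $\|\gamma-I\|\le\frac12$ in operator norm.
\end{lemma}

\begin{proof}
On the closed ball there are linear operators $T$ from continuous $(0,q)$-forms to continuous $(0,q-1)$-forms, $q\geq1$, which are bounded in the supremum norm and satisfy $\beta=\db T\beta+T\db\beta$ whenever $\beta$ and $\db\beta$ are continuous (\cite[Chapter 2]{HL}). Choose $\varepsilon$ so that $\beta\mapsto T(a\wedge\beta)$ has norm at most $\frac13$.

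Put $\gamma_0=I$ and $\gamma_{m+1}=I-T(a\gamma_m)$. These converge uniformly to some $\gamma$ with $\|\gamma-I\|\le\frac12$. Let $\beta_m=\db\gamma_m+a\gamma_m$. Since $\db(a\gamma_m)=-a\wedge\beta_m$, induction shows that $\beta_m$ is continuous and
\[
\beta_{m+1}=a(\gamma_{m+1}-\gamma_m)-T(a\wedge\beta_m).
\]
Thus $\beta_m\to0$ uniformly. So $\db\gamma+a\gamma=0$ weakly, and $\gamma$ is smooth by elliptic regularity.
\end{proof}

\begin{proposition}\label{limit}
Let $t_j\to\infty$. After passing to a subsequence, there are a small set $\Sigma\supset\Sigma_\cE$ and an admissible bundle $(E_\infty,H_\infty)$ on $X=M\setminus\Sigma$ whose mean curvature $K_\infty$ is parallel. Moreover, there are a countable open cover $\{U_\alpha\}$ of $X$ and holomorphic frames $e_{j,\alpha}$ of $E$ and $e_{\infty,\alpha}$ of $E_\infty$ on $U_\alpha$, such that in $C^\infty_{loc}$:

(a) the transition matrices of the frames $e_{j,\alpha}$ converge to those of the frames $e_{\infty,\alpha}$;

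(b) for each $s\in\mathbb R$, the matrix of $H(t_j+s)$ in $e_{j,\alpha}$ converges to the matrix of $H_\infty e^{-2sK_\infty}$ in $e_{\infty,\alpha}$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{Uh} to $H(t_j)$ on $M\setminus\Sigma_\cE$, and put $\Sigma=\Sigma_\cE\cup Z$. Near any point of $X$, the unitary connection matrices are uniformly bounded by the Sobolev embedding. After shrinking a coordinate ball and dilating it to unit size, their $(0,1)$-parts satisfy the hypothesis of Lemma \ref{frames} for all $j$. We obtain a countable cover of $X$ by balls $U_\alpha$, with holomorphic frames $e_{j,\alpha}$ in which $\frac14I\le H(t_j)\le\frac94I$.

Fix $\alpha$ and a bounded interval of values of $s$. By \eqref{compare}, the matrices $H=H(t_j+s)$ and their inverses are bounded independently of $j$. By \eqref{bounds} and Theorem \ref{BS}(b), their spatial gradients are locally bounded. In these frames, \eqref{flow} reads
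\[
\Big(\frac{\partial}{\partial s}-\Delta\Big)H=2\sqrt{-1}\Lambda_\omega\big(\db H\wedge H^{-1}\partial H\big).
\]
The right side is locally bounded. Interior parabolic $L^p$ estimates give H\"older bounds for the spatial gradient in space and time. Schauder estimates then bound all derivatives of $H$ locally.

The transition matrices are holomorphic. They and their inverses are bounded, since they relate the matrices of $H(t_j)$. By Montel's theorem and a diagonal argument, we may assume that the transition matrices and the metrics converge smoothly on compact sets. The limits define a holomorphic bundle $E_\infty$ on $X$ and a solution $H_\infty(s)$, $s\in\mathbb R$, of \eqref{flow}. By \eqref{bounds} and Fatou's lemma, $H_\infty=H_\infty(0)$ is admissible.

By Lemma \ref{mono}(a), the integral of $|DK|^2$ over $X\times[t_j-s_0,t_j+s_0]$ tends to zero for every $s_0>0$. So the mean curvature of $H_\infty(s)$ is parallel for all $s$. By \eqref{evolK} it is independent of $s$, and therefore $H_\infty(s)=H_\infty e^{-2sK_\infty}$.
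\end{proof}

We say that tensors on $E$ \emph{converge} to a tensor on $E_\infty$ if their components in these frames converge in $C^\infty_{loc}$. By (a), this is consistent on overlaps. We may enlarge $\Sigma$ by any small set.

Since $X$ is connected, $K_\infty$ has constant eigenvalues $\nu_1\ge\cdots\ge\nu_R$. Put
\[
P_\nu(k)=\nu_1+\cdots+\nu_k,\qquad P_\nu(0)=0 .
\]
The eigenvalues of the mean curvature $K_{\infty,k}$ of $\ext kE_\infty$ are the sums $\nu_{i_1}+\cdots+\nu_{i_k}$ with $i_1<\cdots<i_k$. The largest of them is $P_\nu(k)$.

\begin{lemma}\label{growth}
The numbers $\nu_1,\dots,\nu_R$ do not depend on the sequence $t_j$. For $1\le k\le R$ and $s\ge0$,
\begin{equation}\label{lower}
N_k(1,1+s)\ge e^{2sP_\nu(k)} .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{mono}(b), $N_k(t,t+s)$ is nonincreasing in $t$, so it has a limit as $t\to\infty$. We compute the limit along $t_j$, using Proposition \ref{limit}(b), \eqref{compare} and dominated convergence:
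\[
N_k(1,1+s)\ge\lim_{t\to\infty}N_k(t,t+s)=\tr e^{2sK_{\infty,k}}\ge e^{2sP_\nu(k)} .
\]
For $k=1$ this also shows that the function $s\mapsto\sum_ie^{2s\nu_i}$ is independent of the sequence. That function determines the $\nu_i$.
\end{proof}

\begin{lemma}\label{maps}
In the situation of Proposition \ref{limit}, let $W$ be a fixed admissible bundle on $X$. Let $f_j:W\to\ext kE$ be holomorphic maps on $X$ with $\int|f_j|^2=1$, where $\ext kE$ has the metric $H_k(t_j)$. Then the $|f_j|$ are uniformly bounded, and a subsequence converges to a holomorphic map $f:W\to\ext kE_\infty$ with $\int|f|^2=1$. The same holds for maps $\ext kE\to W$, with limit $\ext kE_\infty\to W$.
\end{lemma}

\begin{proof}
The $f_j$ are sections of admissible bundles with uniformly bounded mean curvature. Lemma \ref{bochner}(a) gives $|f_j|\le C$. Their components are therefore locally bounded holomorphic functions, and Montel's theorem gives the subsequence. Dominated convergence gives $\int|f|^2=1$.
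\end{proof}

\section{The HN type of the limit}

Put $r_i=\rank\cE_i$ and $\kappa_i=d(\cQ_i)/\rank\cQ_i$. The normalized HN type $\mu_1\ge\cdots\ge\mu_R$ of $\cE$ is given by $\mu_k=\kappa_i$ for $r_{i-1}<k\le r_i$. Let $P_\mu(k)=\mu_1+\cdots+\mu_k$, so that $P_\mu(r_i)=d(\cE_i)$. Every subsheaf $\cF\subset\cE$ satisfies
\begin{equation}\label{polygon}
d(\cF)\le P_\mu(\rank\cF),
\end{equation}
because $(\cF\cap\cE_i)/(\cF\cap\cE_{i-1})$ is a subsheaf of the stable sheaf $\cQ_i$ for each $i$.

In this section, we prove that $\nu=\mu$. The main step is to turn the growth estimate \eqref{lower} into a subsheaf. Recall that an element of an exterior power is \emph{decomposable} if it has the form $v_1\wedge\cdots\wedge v_k$. Such elements, including zero, form a closed cone.

\begin{proposition}\label{subsheaf}
Suppose that $k=R$ or $\nu_k>\nu_{k+1}$. Then $\cE$ has a subsheaf $\cF$ of rank $k$ with $d(\cF)\ge P_\nu(k)$.
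\end{proposition}

\begin{proof}
Let $h(t)=H_k(t)^{-1}H_k(1)$ and $N(t)=N_k(1,t)=\int\tr h(t)$. By \eqref{bounds} and \eqref{compare} we may differentiate under the integral, and \eqref{flow} gives
\[
N'(t)=2\int\tr\big(K_k(t)h(t)\big).
\]
By \eqref{lower}, $\log N(t)\ge2(t-1)P_\nu(k)$. Hence there is a sequence $t_j\to\infty$ with
\begin{equation}\label{rate}
\liminf_{j\to\infty}\frac{N'(t_j)}{2N(t_j)}\ge P_\nu(k).
\end{equation}
Apply Proposition \ref{limit} to this sequence. By Lemma \ref{growth}, its limit has the same eigenvalues $\nu_i$ as any other limit. Consider the holomorphic maps
\[
f_j=N(t_j)^{-1/2}\,\Id:(\ext kE,H_k(t_j))\longrightarrow(\ext kE,H_k(1)),
\]
for which $f_j^*f_j=h(t_j)/N(t_j)$. By Lemma \ref{maps}, a subsequence converges to a holomorphic map $f:\ext kE_\infty\to\ext kE$. Dominated convergence and \eqref{rate} give
\begin{equation}\label{top}
\int\tr(f^*f)=1,\qquad\int\tr\big(K_{\infty,k}f^*f\big)\ge P_\nu(k).
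\end{equation}

Let $S\subset E_\infty$ be the sum of the eigenbundles for $\nu_1,\dots,\nu_k$. It is a parallel subbundle of rank $k$. The line bundle $\ext kS$ has mean curvature $P_\nu(k)$, and the eigenvalues of $K_{\infty,k}$ on its orthogonal complement are strictly smaller. So \eqref{top} shows that the restriction
\[
\phi=f|_{\bigwedge^kS}:\ext kS\longrightarrow\ext kE
\]
is not identically zero. In the frames, each $f_j$ is a multiple of the $k$-th exterior power of a matrix. It takes decomposable vectors to decomposable vectors, and hence so does $f$. Thus the values of $\phi$ are decomposable.

Let $\mathcal L$ be the reflexive extension of $\ext kS$ given by Theorem \ref{BS}(a). The map $e\mapsto\phi(\cdot)\wedge e$ extends from $X$ to a homomorphism
\[
\cE\longrightarrow\mathcal{H}om\big(\mathcal L,(\ext{k+1}\cE)^{**}\big),
\]
since the target is reflexive. Let $\cF$ be its kernel. On the dense open subset of $X$ where $\phi\ne0$, this kernel is the rank $k$ subbundle represented by $\phi$. So $\cF$ has rank $k$. The quotient $\cE/\cF$ is torsion-free, so $\cF$ is a subbundle of $E$ off a small set. There $\phi$ takes values in $\det\cF$, by continuity.

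We have obtained a nonzero holomorphic section of the admissible line bundle $\Hom(\ext kS,\det\cF)$, whose mean curvature is the constant $d(\cF)-P_\nu(k)$. By Lemma \ref{bochner}(b), this constant is nonnegative.
\end{proof}

By \eqref{polygon} and Proposition \ref{subsheaf}, $P_\nu(k)\le P_\mu(k)$ for $k=0$, for $k=R$, and whenever $\nu_k>\nu_{k+1}$. Between consecutive such values of $k$, the function $P_\nu$ is affine, while $P_\mu$ is concave. Therefore
\begin{equation}\label{hard}
P_\nu(k)\le P_\mu(k)\qquad(0\le k\le R).
\end{equation}

Now take an \emph{arbitrary} sequence $t_j\to\infty$, and pass to a subsequence as in Proposition \ref{limit}. Enlarge $\Sigma$ to contain every $\Sigma_{\cQ_i}$, so that \eqref{HNS} is a filtration by subbundles over $X$. Let $L_i=\det\cE_i$, and let
\[
\sigma_{i,j}:L_i\longrightarrow\ext{r_i}E
\]
be the natural inclusion over $X$, multiplied by a positive constant so that its $L^2$-norm for $H(t_j)$ is $1$. This is possible because the norm is finite, by Lemma \ref{bochner}(a). For $i=0$ we take $L_0=\mathcal O_M$ and $\sigma_{0,j}=1$. By Lemma \ref{maps}, we may assume that each $\sigma_{i,j}$ converges to a nonzero holomorphic map $\sigma_i:L_i\to\ext{r_i}E_\infty$.

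\begin{theorem}\label{type}
We have $\nu=\mu$, and every $\sigma_i$ is parallel. The subbundles $\cE_i|_X$ converge to parallel subbundles $0=S_0\subset S_1\subset\cdots\subset S_l=E_\infty$. On $G_i=S_i\cap S_{i-1}^\perp$ we have $K_\infty=\kappa_i\,\Id$.
\end{theorem}

\begin{proof}
The mean curvature of $\Hom(L_i,\ext{r_i}E_\infty)$ is at most $P_\nu(r_i)-P_\mu(r_i)$. This number is nonpositive by \eqref{hard}. Lemma \ref{bochner}(b) shows that it is zero and that $\sigma_i$ is parallel. On $[r_{i-1},r_i]$, the concave function $P_\nu$ and the affine function $P_\mu$ thus agree at the endpoints. So $P_\nu\ge P_\mu$, and \eqref{hard} gives $\nu=\mu$.

The map $\sigma_i$ vanishes nowhere and has decomposable values. It therefore defines a parallel subbundle $S_i$ of rank $r_i$, and a parallel isomorphism $L_i\cong\det S_i$. Convergence of Pl\"ucker coordinates to a nonzero limit implies convergence of the subspaces. Hence $\cE_i|_X\to S_i$, and $S_{i-1}\subset S_i$.

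Being parallel, $S_i$ is preserved by $K_\infty$. The trace of $K_\infty$ on $S_i$ is the mean curvature of $L_i$, which is $P_\mu(r_i)=P_\nu(r_i)$. This is the largest possible sum of $r_i$ eigenvalues, so the eigenvalues on $S_i$ are $\nu_1,\dots,\nu_{r_i}$. Those on $G_i$ are then the $\nu_k$ with $r_{i-1}<k\le r_i$, and all of these equal $\kappa_i$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We keep the sequence and the notation of Theorem \ref{type}. The subbundles $G_i$ are parallel, so $E_\infty=\bigoplus_iG_i$ is a holomorphic orthogonal splitting into admissible Hermitian-Einstein bundles. Let $\cE^i_\infty$ be the reflexive extension of $G_i$, and put $\cE_\infty=\bigoplus_i\cE^i_\infty$. By Theorem \ref{BS}(a), the restriction $H^i_\infty$ of $H_\infty$ to $G_i$ is an admissible Hermitian-Einstein metric on $\cE^i_\infty$. It remains to identify these sheaves and to construct the gauge transformations. The same maps will do both.

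Give $\cQ_i^{**}$ an admissible metric, by Theorem \ref{BS}(c). Over $X$ this sheaf is the bundle $\cQ_i$. Let $\Psi_{i,j}:\cQ_i\to E$ be a positive constant multiple of the smooth map on $X$ which lifts $\cQ_i$ to the $H(t_j)$-orthogonal complement of $\cE_{i-1}$ in $\cE_i$. Define
\begin{equation}\label{wedge}
\tau_{i,j}:L_{i-1}\otimes\cQ_i\longrightarrow\ext{r_{i-1}+1}E,\qquad
\tau_{i,j}(\xi\otimes q)=\sigma_{i-1,j}(\xi)\wedge\Psi_{i,j}(q).
\end{equation}
Wedging with $\sigma_{i-1,j}(\xi)$ kills $\cE_{i-1}$, so we may replace the orthogonal lift in \eqref{wedge} by any local holomorphic lift. Hence $\tau_{i,j}$ is holomorphic. Choose the constant in $\Psi_{i,j}$ so that $\int|\tau_{i,j}|^2=1$ for $H(t_j)$. By Lemma \ref{maps}, we may assume that $\tau_{i,j}$ converges to a nonzero holomorphic map $\tau_i$.

\begin{proposition}\label{iso}
The maps $\Psi_{i,j}$ converge to a holomorphic isomorphism $\Psi_i:\cQ_i|_X\to G_i$.
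\end{proposition}

\begin{proof}
Since $\Psi_{i,j}(q)$ is orthogonal to $\cE_{i-1}$, it is the contraction of $\tau_{i,j}(\xi\otimes q)$ with $\sigma_{i-1,j}(\xi)/|\sigma_{i-1,j}(\xi)|^2$, for any $\xi\ne0$. As $\sigma_{i-1}$ vanishes nowhere, $\Psi_{i,j}$ converges to a smooth map $\Psi_i$. By Theorem \ref{type}, $\Psi_i$ takes values in $G_i$, and
\[
\sigma_{i-1}(\xi)\wedge\Psi_i(q)=\tau_i(\xi\otimes q).
\]
Wedging with $\sigma_{i-1}$ is a holomorphic and fibrewise injective map on $L_{i-1}\otimes G_i$. So $\Psi_i$ is holomorphic and nonzero.

Extend $\Psi_i$ to a homomorphism $\cQ_i\to\cE^i_\infty$. Its image $\mathcal I$ is torsion-free of some rank $m\ge1$. Off a small set, the inclusion gives a nonzero holomorphic map $\det\mathcal I\to\ext mG_i$. The target has mean curvature $m\kappa_i\,\Id$, so $d(\mathcal I)\le m\kappa_i$ by Lemma \ref{bochner}(b). If $m<\rank\cQ_i$, the stability of $\cQ_i$ would give $d(\mathcal I)>m\kappa_i$. Hence $m=\rank\cQ_i=\rank G_i$.

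Thus $\det\Psi_i$ is a nonzero holomorphic section of $\Hom(\det\cQ_i,\det G_i)$. This line bundle has zero mean curvature, so Lemma \ref{bochner}(b) shows that $\det\Psi_i$ vanishes nowhere on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Sigma$ is small, $\Psi_i$ extends to an isomorphism of reflexive sheaves $\cQ_i^{**}\cong\cE^i_\infty$. This proves (2).

The splitting in (1) was constructed above. Let $A_\infty$ be the Chern connection of $(E_\infty,H_\infty)$. It is Yang-Mills by the K\"ahler identities, because $K_\infty$ is parallel. To prove convergence modulo gauge, consider the smooth bundle isomorphisms
\[
w_j=\Big(\bigoplus_i\Psi_{i,j}\Big)\circ\Big(\bigoplus_i\Psi_i\Big)^{-1}:E_\infty\longrightarrow E|_X,
\qquad v_j=w_j(w_j^*w_j)^{-1/2},
\]
where adjoints are taken with respect to $H_\infty$ and $H(t_j)$. Each $v_j$ is an isometry defined on all of $X$. By Propositions \ref{iso} and \ref{limit}(b), the matrices of $w_j$, and hence of $v_j$, converge to $I$ in $C^\infty_{loc}$. The connection matrices of $D_{H(t_j)}$ in the frames $e_{j,\alpha}$ converge to those of $A_\infty$. It follows that $v_j^{-1}\circ D_{H(t_j)}\circ v_j\to A_\infty$ in $C^\infty_{loc}(X)$.

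Finally, with the normalization \eqref{flow}, $e^{-\lambda t}g(t)$ is an isometry $(E,H(t))\to(E,\hat H)$ which carries $D_{H(t)}$ to $A(t)$. So the isometries $e^{-\lambda t_j}g(t_j)v_j$ pull $A(t_j)$ back to connections converging to $A_\infty$ in $C^\infty_{loc}(X)$. This proves (1).
\end{proof}

\begin{remark}
The identification applies to every smooth limit of the flow. Suppose that $A(t_j)$ also converges, modulo gauge, to $A'$ off a small set $\Sigma'$. Along the subsequence above, the unitary maps relating the two gauges have locally bounded derivatives of all orders. They subconverge to a gauge equivalence between $A'$ and $A_\infty$ off $\Sigma\cup\Sigma'$. The reflexive extensions are therefore isomorphic.
\end{remark}

\begin{remark}
If $\cE$ is stable, then $l=1$, and Theorem \ref{main} gives an admissible Hermitian-Einstein metric on $\cE$. So the argument also recovers the existence theorems of Donaldson-Uhlenbeck-Yau and Bando-Siu from Theorems \ref{BS} and \ref{Uh}.
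\end{remark}

\end{document}
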